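# Objective Bayesian kriging is proper and asymptotically calibrated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two theorems about kriging with unknown covariance parameters. First, the reference posterior is proper for Matérn, power exponential (including Gaussian) and rational quadratic kernels with any number of range parameters. This holds for every design and every linear trend, with or without a nugget or unknown shape parameters, provided the prior is not identically zero and the data avoid an explicit finite union of proper subspaces. Second, consider a centred anisotropic Matérn field on a bounded domain of any dimension, with unknown variance, ranges and smoothness, observed on an irregular design. We show that the Bayesian and the maximum likelihood plug-in predictive distributions both approach the true conditional distribution in total variation. The rate is polynomial and is uniform over prediction points not extremely close to the design. Prediction intervals therefore have asymptotically exact coverage, even conditionally on the data.

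## 1. Introduction and results

Muré [12] sought a default Bayesian treatment of kriging models with one range parameter per coordinate. He built a substitute for the joint reference posterior out of incompatible one-parameter conditionals. His construction assumes a known mean, a known non-integer Matérn smoothness below 3, and design points that differ in every coordinate. His simulations showed nearly nominal coverage, and he proposed unknown means and unknown smoothness as the next steps.

Two basic questions underlie this work and the literature around it. Is the reference posterior a probability distribution? Are prediction intervals valid when the covariance is learned from the same data? We answer both for the joint reference posterior itself.

### 1.1 Propriety

Let $x_1,\dots,x_n\in\mathbb R^d$ be distinct, and let
$$y\sim N(H\beta,\sigma^2\Sigma_\eta),\qquad \Sigma_\eta=(k_\eta(x_j-x_l))_{j,l}.$$
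Here $H$ is an $n\times p$ matrix of rank $p<n$, and $\eta$ ranges over an open set $U\subset\mathbb R^r$. Put $m=n-p$. Let the columns of the $n\times m$ matrix $W$ be an orthonormal basis of $\ker H^\top$. Set $S_\eta=W^\top\Sigma_\eta W$ and $z=W^\top y$.

The reference prior [4, 14] is $\sigma^{-2}\pi(\eta)\,d\beta\,d\sigma^2d\eta$, where $\pi=\sqrt{\det \mathcal I}$ and
$$\mathcal I_{ab}=\operatorname{tr}(S^{-1}\partial_aS\,S^{-1}\partial_bS)-\tfrac1m\operatorname{tr}(S^{-1}\partial_aS)\operatorname{tr}(S^{-1}\partial_bS).$$
After $\beta$ and $\sigma^2$ are integrated out, the posterior density is proportional to $L\pi$, with
$$L(\eta)=(\det S_\eta)^{-1/2}(z^\top S_\eta^{-1}z)^{-m/2}.$$

**Previous results.** Berger, De Oliveira and Sansó [4] proved $\int L\pi<\infty$ for one range parameter. Their approach was extended to a nugget [9, 18], to product kernels on Cartesian designs [14, 19], and to product kernels on general designs [7]. Muré [13] pointed out that all these arguments rest on an assumption that fails for smooth kernels such as Matérn 3/2, Matérn 5/2 and the Gaussian kernel. He proved propriety for smooth *isotropic* kernels with one unknown range and no nugget, for $y$ outside a hyperplane. To my knowledge, smooth kernels with several ranges have remained an open case, although they are the usual choice in computer experiments.

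Call $k$ a *Gaussian mixture* if
$$k(h)=\int_{[0,\infty]^d}\exp\Big(-\sum_i t_i^2h_i^2\Big)\Lambda(dt)$$
for a finite positive measure $\Lambda$, with the convention $\infty\cdot0=0$.

For $\alpha\in\mathbb N^d$, let $u_\alpha=(x_j^\alpha)_{j\le n}$ be the vector of values of the monomial $x^\alpha$. Call $I\subset\{0,\dots,n-1\}^d$ *hierarchical* if $\alpha\in I$ and $\alpha'\le\alpha$ imply $\alpha'\in I$. The empty set is allowed. Let $\mathcal E$ be the union of those spaces
$$\operatorname{col}(H)+\operatorname{span}\{u_\alpha:\alpha\in I\},\qquad I\text{ hierarchical},$$
that differ from $\mathbb R^n$. Thus $y\in\mathcal E$ means that an unsaturated polynomial regression fits the data exactly. The set $\mathcal E$ has measure zero and does not depend on the kernel.

**Theorem 1.** *Suppose each $k_\eta$ is a Gaussian mixture and each $\Sigma_\eta$ is positive definite. Suppose $\eta\mapsto\Sigma_\eta$ is $C^1$ and definable in an o-minimal structure. Then for every $y\notin\mathcal E$ and $0\le\delta<1/2$,*
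$$\int_U\operatorname{cond}(S_\eta)^\delta L(\eta)\pi(\eta)\,d\eta<\infty,$$
*where $\operatorname{cond}$ is the condition number. In particular, the reference posterior is proper unless $\pi\equiv0$.*

Definability excludes infinitely oscillating parametrizations. It holds for the standard families. Write $M_\nu(t)=2^{1-\nu}t^\nu K_\nu(t)/\Gamma(\nu)$ for the Matérn correlation.

**Corollary 2.** *Theorem 1 applies to every family with positive definite $\Sigma_\eta$ that is built by finitely many sums and products from positive weights, the nugget $1_{\{h=0\}}$, and blocks*
$$\phi\Big(\big(\textstyle\sum_{i\in J}\mu_i^2h_i^2\big)^{1/2}\Big),\qquad J\subset\{1,\dots,d\},$$
*where $\phi(t)$ is $M_\nu(t)$, or $e^{-t^a}$ with $0<a\le2$, or $(1+t^2)^{-a}$ with $a>0$. Any of the weights, inverse ranges $\mu_i$ and shape parameters may be unknown. An unknown $\nu$ must range over an interval bounded away from $0$ and $\infty$.*

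This covers geometric anisotropic, tensor product and additive models. Fixing all parameters but one, it also covers the conditional posteriors of [12] for every smoothness, trend and design.

Some exceptional set is necessary, and the exponent $1/2$ is sharp. Take two points, $p=0$, and correlation $\varrho\in(0,1)$ as the parameter. Then $\pi\propto(1-\varrho^2)^{-1}$ and $\operatorname{cond}(S)\asymp(1-\varrho)^{-1}$. As $\varrho\to1$, we have $L\asymp(1-\varrho)^{-1/2}$ if $y_1=y_2\ne0$, and $L\asymp(1-\varrho)^{1/2}$ if $y_1\neq y_2$.

### 1.2 Calibration

Let $D\subset\mathbb R^d$ be the closure of a bounded Lipschitz domain. Let $Y$ be a centred Gaussian field with covariance
$$k_\theta(h)=\sigma^2M_\nu(|\mu h|),\qquad \mu h=(\mu_1h_1,\dots,\mu_dh_d),$$
$$\theta=(\log\sigma^2,\log\mu_1,\dots,\log\mu_d,\nu)\in\Theta=\mathbb R^{d+1}\times[\nu_-,\nu_+],$$
where $0<\nu_-<\nu_+<\infty$. The variance and the ranges are unrestricted. The true parameter is $\theta_0$, and a subscript $0$ refers to it.

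We observe $y=(Y(x))_{x\in X_n}$, where $X_n\subset D$ has $n$ points. We assume that, for some $\gamma,\gamma'>0$ and all large $n$,
$$\sup_{x\in D}\operatorname{dist}(x,X_n)\le n^{-\gamma},\qquad \min_{x\ne x'\in X_n}|x-x'|\ge n^{-\gamma'}.\tag{1}$$
Grids and quasi-uniform designs satisfy (1). So, almost surely, do independent samples from a density bounded above and below on $D$.

Let $D_n=\{x\in D:\operatorname{dist}(x,X_n)\ge n^{-\gamma'}\}$. Since $\gamma'$ can be increased freely, the volume of $D\setminus D_n$ can be made smaller than any given power of $1/n$.

Let $p_\theta$ be the density of $y$. Let $Q_\theta^x=N(\hat y_\theta(x),v_\theta(x))$ be the conditional law of $Y(x)$ given $y$ under $\theta$. The Bayesian predictive distribution is $Q_\Pi^x=\int Q_\theta^x\,\Pi(d\theta\mid y)$.

**Previous results.** Stein's theory [23] shows that kriging with a suitable *fixed* misspecified covariance is asymptotically optimal. Prediction with *estimated* parameters is a long-standing problem [23, Preface; 16]. Results for isotropic Matérn fields with known smoothness and $d\le3$ are due to Kaufman and Shaby [8] and, in the Bayesian setting, to Li [10]. With unknown smoothness, Petit [15] proved optimality of the integrated squared error for a periodized model on an equispaced grid on the circle.

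Two recent papers give sharp limit laws for the parameter estimates. Simas and Wallin [21] treat scale and smoothness on regular grids, with the other parameters fixed. Qaqish, Banerjee and Li [17] treat the isotropic model with a positive nugget on a compact parameter set. I know of no earlier theorem on predictive coverage for the model above.

**Theorem 3.** *Assume (1). There is $\kappa>0$ such that, for all large $n$, the following hold with probability at least $1-3n^{-2}$ under $\theta_0$.*

*(a) Let $\Pi$ be the reference prior, or a fixed proper prior whose density is bounded below near $\theta_0$. Then*
$$\sup_{x\in D_n}\|Q_\Pi^x-Q_0^x\|_{TV}\le n^{-\kappa}.$$

*(b) The likelihood is bounded, and every $\hat\theta$ with $p_{\hat\theta}(y)\ge n^{-1}\sup_\Theta p_\theta(y)$ satisfies*
$$\sup_{x\in D_n}\Big(\|Q_{\hat\theta}^x-Q_0^x\|_{TV}+\frac{(\hat y_{\hat\theta}(x)-\hat y_0(x))^2}{v_0(x)}+\Big|\frac{v_{\hat\theta}(x)}{v_0(x)}-1\Big|\Big)\le n^{-\kappa}.$$
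*Moreover, $\hat\nu$ and all $\hat\sigma^2\hat\mu_i^{2\hat\nu}$ are within $n^{-\kappa}$ of their true values.*

On this event, any 95% prediction set from either method has true conditional coverage within $n^{-\kappa}$ of $0.95$. The plug-in predictor has conditional mean squared error at most $(1+n^{-\kappa})v_0(x)$. The proof also applies when $\nu$ is known, by deleting that coordinate. That case includes the model and the random designs simulated in [12].

**Scope.** The exponent $\kappa$ is not optimized. Theorem 3 assumes a known mean and no nugget. Neither theorem treats unknown rotations of the axes, and Theorem 1 does not include the spherical kernel. We make no claim about the stationary law of the pseudo-Gibbs sampler of [12].

## 2. Proof of Theorem 1

In this section, constants may depend on the design, the model and $y$, but not on $\eta$. For positive semidefinite matrices, $A\asymp B$ means $C^{-1}B\preceq A\preceq CB$.

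We show that, up to constants, all the matrices $S_\eta$ are diagonal in finitely many bases. This divides $U$ into cells that each have bounded prior mass, while the likelihood decays geometrically from cell to cell.

Let $N_i$ be the number of values taken by the $i$th coordinate of the design. Put $\mathcal A=\prod_i\{0,\dots,N_i-1\}$.

**Lemma 4.** *The covariance matrix $\Sigma$ of any Gaussian mixture satisfies*
$$\Sigma\asymp\sum_{\alpha\in\mathcal A}w_\alpha u_\alpha u_\alpha^\top,\qquad w_\alpha=\int\prod_i\min(t_i,1)^{2\alpha_i}\Lambda(dt),$$
*with $0^0=1$ and with constants depending only on the design.*

*Proof.* Take distinct reals $\xi_1,\dots,\xi_N$. Let $G(t)=(e^{-t^2(\xi_j-\xi_l)^2})_{j,l}$ and $\xi^a=(\xi_j^a)_j$. We claim that, uniformly in $t\in[0,\infty]$,
$$G(t)\asymp\sum_{a<N}\min(t,1)^{2a}\xi^a(\xi^a)^\top.\tag{2}$$
For small $t$ this is a form of the flat-limit expansion; compare [3].

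For $c\in\mathbb R^N$ and $Z\sim N(0,2)$, we have $c^\top G(t)c=E|\sum_jc_je^{itZ\xi_j}|^2$. Let $0<t\le1$ and $b_a=t^ac^\top\xi^a$. Invertibility of the Vandermonde matrix gives $|c|\le Ct^{1-N}|b|$. By Taylor's formula,
$$\sum_jc_je^{itZ\xi_j}=\sum_{a<N}b_a\frac{(iZ)^a}{a!}+O(t|b||Z|^N).$$
The polynomial has $L^2$ norm comparable to $|b|$. This proves (2) on some interval $(0,t_0]$, and at $0$ by continuity. On the compact interval $[t_0,\infty]$ both sides are continuous and positive definite, so (2) holds there too.

The design lies in the Cartesian grid formed by its coordinate values. On that grid, the matrix of $\exp(-\sum t_i^2h_i^2)$ is the Kronecker product of $d$ matrices of the form $G(t_i)$. Inequalities between positive semidefinite matrices are preserved by Kronecker products, by passing to principal submatrices, and by integration against $\Lambda$. ∎

We use one property of o-minimal structures: in a definable family of sets, the number of connected components is bounded [5, Chapter 3]. The next lemma adapts the standard volume bound for tame maps [25].

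**Lemma 5.** *For each $K$ there is $C_K$ such that, for every invertible $m\times m$ matrix $A$,*
$$\int_{\{\eta:\ \operatorname{cond}(AS_\eta A^\top)\le K\}}\pi(\eta)\,d\eta\le C_K.$$

*Proof.* The matrix $\mathcal I$ does not change when $S$ is replaced by $ASA^\top$, or when $S$ is multiplied by a positive $C^1$ function of $\eta$. So we may compute it from $\Phi=ASA^\top/\operatorname{tr}(ASA^\top)$.

On the set in question, $\Phi\succeq(Km)^{-1}I$. Hence $\xi^\top\mathcal I\xi\le(Km)^2\|\partial_\xi\Phi\|_F^2$ for all $\xi\in\mathbb R^r$. By the Cauchy–Binet formula,
$$\pi\le(Km)^r\sum_J|\det D\Phi_J|,$$
where $\Phi_J:U\to[-1,1]^r$ runs over the choices of $r$ entries of $\Phi$.

By the area formula, $\int_U|\det D\Phi_J|$ is the integral over $u\in[-1,1]^r$ of the number of regular points of $\Phi_J$ in $\Phi_J^{-1}(u)$. Regular points are isolated in their fibre. The fibres form a definable family indexed by $(A,u)$, so this number is bounded independently of $A$ and $u$. ∎

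*Proof of Theorem 1.* Fix $\eta$ and put $v_\alpha=W^\top u_\alpha$. By Lemma 4, $S_\eta\asymp\sum w_\alpha v_\alpha v_\alpha^\top$.

List $\mathcal A$ in order of decreasing weight $w_\alpha$, breaking ties by increasing total degree. Since $w_\alpha$ is nonincreasing in each $\alpha_i$, every initial segment of the list is hierarchical. Go through the list and keep each $v_\alpha$ that is not in the span of its predecessors. This produces an invertible matrix $B=(b_1,\dots,b_m)$, with corresponding weights $a_1\ge\dots\ge a_m$. Only finitely many matrices $B$ can occur.

Each $v_\alpha$ is a combination of kept vectors whose weights are at least $w_\alpha$. The coefficients $B^{-1}v_\alpha$ take finitely many values. The Cauchy–Schwarz inequality therefore gives
$$S_\eta\asymp B\operatorname{diag}(a_1,\dots,a_m)B^\top.\tag{3}$$
In particular $a_m>0$.

The span of $b_1,\dots,b_{m-1}$ equals the span of the $v_\alpha$ in an initial segment. Since $y\notin\mathcal E$, the vector $z$ lies outside this span. So the last coordinate of $B^{-1}z$ is nonzero. By (3), $z^\top S_\eta^{-1}z\ge c/a_m$ and $\det S_\eta\ge c\prod_j a_j$. Thus
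$$L(\eta)\le C\prod_{j<m}(a_m/a_j)^{1/2}.$$

For each possible $B$ and each $l\in\mathbb N^{m-1}$, consider the cell of those $\eta$ that produce $B$ and satisfy $2^{l_j}\le a_j/a_m<2^{l_j+1}$ for all $j<m$. On this cell,
$$\operatorname{cond}(S_\eta)^\delta L(\eta)\le C\,2^{-(1/2-\delta)\sum_jl_j}.$$
Take $A=\operatorname{diag}(2^{-l_1/2},\dots,2^{-l_{m-1}/2},1)B^{-1}$. By (3), $\operatorname{cond}(AS_\eta A^\top)$ is bounded on the cell, uniformly in $(B,l)$. By Lemma 5, the cell lies in a set of prior mass at most $C$. Summing over $B$ and $l$ proves the theorem. ∎

*Proof of Corollary 2.* Gaussian mixtures are closed under sums and products. The nugget corresponds to $t=(\infty,\dots,\infty)$. The functions $e^{-u^{a/2}}$ and $(1+u)^{-a}$ are completely monotone, so they give Gaussian mixtures by Bernstein's theorem. For the Matérn kernel,
$$M_\nu(t)=\frac1{\Gamma(\nu)}\int_0^\infty w^{\nu-1}e^{-w}e^{-t^2/(4w)}dw.\tag{4}$$
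All matrix entries are smooth in the parameters. It remains to check definability.

We use the o-minimal structure $\mathbb R_{\mathcal G,\exp}$ of van den Dries and Speissegger [6]. It defines $\exp$, restrictions of real analytic functions to compact boxes, and multisummable functions. We need the following special case of the last class. Let $F_j(x,\nu)$, $j\ge0$, be holomorphic on
$$\Big(\{0<|x|<\tfrac32,\ |\arg x|<\tfrac{3\pi}4\}\cup\{|x|<\tfrac3{2(j+1)}\}\Big)\times\{|\nu-\nu_1|<2\epsilon\}.$$
Suppose $\sum_j2^j\sup|F_j|<\infty$ and $F=\sum_j F_j$ is real for real arguments. Then $F$ is definable on $(0,1]\times[\nu_1,\nu_1+\epsilon]$.

Only the map $(t,\nu)\mapsto M_\nu(t)$, with $\nu$ in a compact subinterval of $(0,\infty)$, needs an argument. For $t\le1$ and non-integer $\nu$, the Bessel series gives
$$t^\nu K_\nu(t)=\frac{E_1(t,\nu)-t^{2\nu}E_2(t,\nu)}{\sin\pi\nu}$$
with $E_1,E_2$ entire. This is definable, and so is its continuous extension to integer $\nu$.

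For $t\ge1$, use
$$K_\nu(t)=\sqrt{\frac\pi{2t}}\,\frac{e^{-t}F(1/t,\nu)}{\Gamma(\nu+\frac12)},\qquad F(x,\nu)=\int_0^\infty e^{-w}w^{\nu-1/2}(1+xw/2)^{\nu-1/2}dw.$$
Let $F_j$ be the integral over $[j,j+1]$, and take $\epsilon=\nu_1/4$. On the domain above, $1+xw/2$ avoids the negative real axis and has modulus between $1/4$ and $j+2$. So $F_j$ is holomorphic and $|F_j|\le C(j+1)^Ce^{-j}$. Finitely many intervals $[\nu_1,\nu_1+\epsilon]$ cover the range of $\nu$. ∎

## 3. Proof of Theorem 3

From now on, $C$ and $c$ denote positive constants independent of $n$, $\theta$ and $x$, and $n$ is large. After a translation and dilation, and a slight change of $\gamma$ and $\gamma'$, we may assume $[0,1]^d\subset D$. Put $b=\min(\nu_-,1)$ and $s=\nu+d/2$, and fix an integer $q>2\nu_++d+2$.

The spectral density of $Y$ is
$$f_\theta(\omega)=\frac{\sigma^2\,\Gamma(s)}{\pi^{d/2}\Gamma(\nu)\prod_i\mu_i}\Big(1+\sum_i\omega_i^2/\mu_i^2\Big)^{-s}.$$

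A *filter* is a finitely supported real signed measure $\varphi$. Write $\varphi(u)=\int u\,d\varphi$ and $\hat\varphi(\omega)=\varphi(e^{i\omega\cdot})$, and let $|\varphi|_1$ be the sum of the absolute coefficients. Define a Hilbert norm by
$$\|\varphi\|_\theta^2=\operatorname{Var}_\theta\varphi(Y)=\int|\hat\varphi|^2f_\theta.$$
We have $|\varphi(u)|\le C\|\varphi\|_0\|u\|_{H^{s_0}(\mathbb R^d)}$. Applying this to bump functions of radius $n^{-\gamma'}$ gives
$$|\varphi|_1\le n^C\|\varphi\|_0\qquad\text{if }\operatorname{supp}\varphi\subset X_n\cup\{x\},\ x\in D_n.\tag{5}$$

Let $\Sigma_\theta=\sigma^2R$ be the covariance matrix of $y$, and let $\lambda\in(0,1]$ be the smallest eigenvalue of $R$. By (5), the eigenvalues of $\Sigma_0$ lie in $[n^{-C},n^C]$.

If $e^{\ell_1},\dots,e^{\ell_n}$ are the eigenvalues of $\Sigma_0^{-1}\Sigma_\theta$, the Hellinger affinity is
$$\rho(\theta)=\int\sqrt{p_\theta p_0}=\prod_j\cosh(\ell_j/2)^{-1/2}.\tag{6}$$
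Affinity does not decrease when $y$ is replaced by a statistic.

Comparing the extreme eigenvalues of $\Sigma_\theta$ and $\Sigma_0$ shows that $|\log\sigma^2|$ and $|\log(\sigma^2\lambda)|$ are both at most $\max_j|\ell_j|+C\log n$. Since $\rho\le\sqrt2\,e^{-\max_j|\ell_j|/4}$, we get
$$\rho(\theta)\le n^C\lambda^{1/12}e^{-|\log\sigma^2|/12}.\tag{7}$$

The proof has three steps. We confine the likelihood and the posterior to a set $\{\rho\ge n^{-A}\}$. We show that on this set the high-frequency spectrum is nearly correct. We then deduce that the predictions are nearly correct. We never need the ranges to be estimated consistently, which is impossible for $d\le3$.

### 3.1 Controlling the noncompact parameter space

For a coordinate $a$, write $T_a=R^{-1/2}(\partial_aR)R^{-1/2}$. Put $\varepsilon=1/(48(d+1))$.

**Lemma 6.** *In operator norm, $\|T_{\log\mu_i}\|\le C$ and $\|T_\nu\|\le C\log(2n/\lambda)$. Moreover, there are $C^1$ changes of variable $\log\mu_i\mapsto u_i$, each mapping $\mathbb R$ onto an interval of length at most $Cn^2$, such that $\|T_a\|\le Cn\lambda^{-\varepsilon}$ for all $a\in\{u_1,\dots,u_d,\nu\}$.*

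*Proof.* The first bound follows from $|\partial f_\theta/\partial\log\mu_i|\le Cf_\theta$.

By (4), $R=E\,R_G$, where $G$ has the Gamma$(\nu)$ law and $R_w$ is a Gaussian correlation matrix, so that $0\preceq R_w\preceq nI$. Hence $\partial_\nu R=E[(\log G-E\log G)R_G]$. The variable $\log G$ has exponential tails, uniformly in $\nu$. So for every $t>0$,
$$\pm\partial_\nu R\preceq tR+Cne^{-ct}I.$$
Taking $t=C\log(2n/\lambda)$ gives the second bound.

Put $r_{jl}=\mu_i|x_{j,i}-x_{l,i}|$. We have $ue^{-u/2}\le Cu^{\pm b/2}$ for $u>0$, and $EG^{\pm b/2}\le C$. Differentiating (4) therefore gives
$$|\partial R_{jl}/\partial\log\mu_i|\le C\min(r_{jl},r_{jl}^{-1})^b.$$
Let $\psi_i(\mu_i)$ be the sum of $\min(r_{jl},r_{jl}^{-1})^b$ over the pairs with $r_{jl}\ne0$. It is positive for large $n$, and
$$\|T_{\log\mu_i}\|\le C\min(1,\psi_i/\lambda)\le C(\psi_i/\lambda)^\varepsilon.$$
Define $du_i=\psi_i^\varepsilon\,d\log\mu_i$. Subadditivity of $t\mapsto t^\varepsilon$ gives $\int\psi_i^\varepsilon\,d\log\mu_i\le2n^2/(b\varepsilon)$. ∎

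The covering argument below follows the classical Hellinger method of Le Cam and of Ibragimov and Has'minskii.

**Proposition 7.** *There is a constant $A$ such that, with probability at least $1-2n^{-2}$, the likelihood is bounded and the deterministic set*
$$\Theta_n=\{\theta:\rho(\theta)\ge n^{-A}\}$$
*has posterior probability at least $1-1/n$ and contains every $\hat\theta$ of Theorem 3(b).*

*Proof.* **A uniform likelihood bound.** Use the coordinates of Lemma 6, in which $(u,\nu)$ ranges over a box with sides at most $Cn^2$. The local Lipschitz constant of $\log\lambda$ is at most $Cn\lambda^{-\varepsilon}$. So $\lambda^\varepsilon$ is $Cn$-Lipschitz.

For each $j\ge0$, divide the box into at most $(Cn^5e^{\varepsilon j})^{d+1}$ boxes of diameter at most $n^{-3}e^{-\varepsilon j}$. Keep those containing a point with $e^{-j-1}<\lambda\le e^{-j}$. On a kept box, $\lambda^\varepsilon\ge ce^{-\varepsilon j}$. Take the products of the kept boxes with consecutive intervals of length $n^{-2}$ for $\log\sigma^2$. The resulting cells cover $\Theta$.

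In each cell choose $\theta_*$ with $\lambda\le e^{-j}$. By Lemma 6, throughout the cell,
$$e^{-1/n}\Sigma_{\theta_*}\preceq\Sigma_\theta\preceq e^{1/n}\Sigma_{\theta_*}.$$
Let $p_*$ be the density of $N(0,e^{1/n}\Sigma_{\theta_*})$. Then $p_\theta\le e\,p_*$ on the cell. By (6), the quantities $\rho(\theta)$, $\rho(\theta_*)$ and $\int\sqrt{p_*p_0}$ are within constant factors of one another. Therefore
$$E_0\sup_{\theta\in\text{cell}}\Big(\frac{p_\theta(y)}{p_0(y)\rho(\theta)}\Big)^{1/2}\le C\rho(\theta_*)^{1/2}.$$
By (7), the sum of the right side over all cells is at most $n^C\sum_je^{j/48-j/24}\le n^{C'}$. Markov's inequality shows that, with probability at least $1-n^{-2}$,
$$p_\theta(y)/p_0(y)\le n^C\rho(\theta)\qquad\text{for all }\theta\in\Theta.\tag{8}$$
This proves the statements about the likelihood and $\hat\theta$.

**An upper bound for the prior.** Let $\mathcal J$ be the Fisher information matrix of $\theta$. When $p=0$, taking a Schur complement shows that the reference prior is proportional to $\sqrt{\det\mathcal J}\,d\theta$. We use this normalization, which does not depend on the coordinates. In the coordinates of Lemma 6, Hadamard's inequality bounds the density by $n^C\lambda^{-1/48}$. With (7), this gives
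$$\int\rho^{1/2}d\Pi\le n^C.\tag{9}$$
For a proper prior, (9) is trivial.

**A lower bound for the prior.** Return to the original coordinates. Suppose a directional derivative $\partial_\xi k_\theta$ at $\theta_0$ vanishes on $[-1,1]^d$. It is analytic off the origin, so it vanishes everywhere, and hence $\partial_\xi\log f_\theta\equiv0$. Growth as $|\omega|\to\infty$ forces the $\nu$ component of $\xi$ to vanish. Dependence on $\omega$ then forces the $\mu$ components to vanish, and so $\xi=0$.

The null spaces of the Fisher matrices of the finite subsets of $[0,1]^d$ thus have trivial intersection. By finite dimensionality, one finite configuration has nonsingular Fisher information at $\theta_0$. This persists under small changes of the configuration and of $\theta$. For large $n$, the design contains such a configuration, and Fisher information increases when observations are added. So the reference density is at least $c$ on a fixed neighbourhood of $\theta_0$. The same holds for the other priors by assumption.

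**Posterior concentration.** Since $\lambda_0\ge n^{-C}$, Lemma 6 gives $\|T_a\|\le C\log n$ as long as $\lambda\ge\lambda_0/2$. Integrating along segments, we get $e^{-1/n}\Sigma_0\preceq\Sigma_\theta\preceq e^{1/n}\Sigma_0$ for $|\theta-\theta_0|\le n^{-2}$.

With probability at least $1-n^{-2}$ we have $y^\top\Sigma_0^{-1}y\le2n$. Then $p_\theta/p_0\ge c$ for these $\theta$, and so $\int(p_\theta/p_0)\,d\Pi\ge n^{-C}$. By (8) and (9),
$$\Pi(\rho<n^{-A}\mid y)\le n^{C-A/2},$$
with $C$ independent of $A$. Take $A$ large. ∎

### 3.2 The spectrum on $\Theta_n$

Write $\mathbf 1=(1,\dots,1)\in\mathbb R^d$.

**Lemma 8.** *For each $\eta>0$ and all large $n$, every $\theta\in\Theta_n$ satisfies $\max_i\mu_i\le n^\eta$.*

*Proof.* We may assume $\eta<\gamma$. Put $\delta=n^{-\eta/2}$ and fix an integer $K$. Retain only the $2K$ design points nearest to $\frac j{K+1}\mathbf 1$ and $(\frac j{K+1}+\delta)\mathbf 1$, for $1\le j\le K$. Any two of them differ by at least $\delta/2$ in every coordinate. If $\max_i\mu_i>n^\eta$, their covariance matrix under $\theta$ therefore lies between $\sigma^2I/2$ and $2\sigma^2I$.

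Under $\theta_0$, the covariance matrix has $K$ eigenvalues at least $c_K$, as one sees by keeping one point from each pair. It also has $K$ eigenvalues at most $C_K\delta^b$. This follows by taking differences within pairs, since (4) gives $1-M_\nu(t)\le Ct^b$.

Whether $\sigma^2\ge\delta^{b/2}$ or not, $K$ of the relative log-eigenvalues thus have absolute value at least $\frac b2\log(1/\delta)-C_K$. By (6), $\rho(\theta)\le C_K\delta^{bK/8}$. For large $K$ this is less than $n^{-A}$. ∎

Put $g_i=\sigma^2\mu_i^{2\nu}$. We identify these quantities and $\nu$ by higher-order increments, as in [1, 11].

**Lemma 9.** *There is $\kappa_1>0$ such that $|\nu-\nu_0|+\max_i|g_i-g_{0,i}|\le n^{-\kappa_1}$ on $\Theta_n$.*

*Proof.* Put $\delta=n^{-\gamma/2}$, $N=\lfloor\delta^{-1/4}\rfloor$, and $z_a=a\delta^{1/2}\mathbf 1$ for $1\le a\le N$. Put $\tau=\delta\max_i\mu_i$ and $\zeta=\mu/\max_i\mu_i$. By Lemma 8, $\tau^2\le\delta$.

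Fix $i\le d$ and $j\in\{1,2\}$. Let $\varphi$ be the $q$th order difference with step $j$ along axis $i$, regarded as a filter on the grid $\Xi=\{0,\dots,2q\}^d$. It annihilates polynomials of degree less than $q$.

For each $a$, move the points of $\Xi$ by at most $\delta$ so that their images under $\xi\mapsto z_a+\delta\xi$ are design points. This is possible by (1). No nonzero polynomial of degree less than $q$ vanishes on $\Xi$. So a change of $O(\delta)$ in the coefficients restores the annihilation property. Call the resulting filter $\varphi_a$, and let $Z_a=\varphi_a(Y(z_a+\delta\,\cdot))$, which is a function of $y$.

By (4), with $V=\sigma^2\tau^{2\nu}/\Gamma(\nu)$,
$$\operatorname{Cov}_\theta(Z_a,Z_{a'})=V\int_0^\infty w^{\nu-1}e^{-\tau^2w}P_{aa'}(w)\,dw,$$
$$P_{aa'}(w)=\iint\exp\Big(-\frac{|\zeta(\xi-\xi'+(z_a-z_{a'})/\delta)|^2}{4w}\Big)\varphi_a(d\xi)\varphi_{a'}(d\xi').$$
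Since $|\hat\varphi_a(\omega)|\le C\min(1,|\omega|^q)$, the spectral representation of the Gaussian kernel gives $|P_{aa'}(w)|\le C\min(1,w^{-q})$.

For $a\ne a'$ we also have $|P_{aa'}(w)|\le Ce^{-c/(\delta w)}$, because some component of $\zeta$ equals 1. Splitting the integral at $w=\delta^{-1/2}$ shows that it is $O(\delta)$.

For $a=a'$, removing the factor $e^{-\tau^2w}$ changes the integral by $O(\tau^2)$. Let $P$ be defined like $P_{aa}$, with $\varphi$ in place of $\varphi_a$. Then
$$|P_{aa}(w)-P(w)|\le C\min\{1,\ \delta(1+w^{-1/2}),\ w^{-q}\}.$$
Splitting at $w=\delta$ shows that this has integral $O(\delta^{\nu_-}+\delta^{1/q})$ against $w^{\nu-1}dw$. By scaling,
$$\int_0^\infty w^{\nu-1}P(w)\,dw=(j\zeta_i)^{2\nu}F(\nu),$$
where $F$ is a fixed positive $C^1$ function on $[\nu_-,\nu_+]$. Thus, in operator norm,
$$\operatorname{Cov}_\theta(Z)=V\big[(j\zeta_i)^{2\nu}F(\nu)I_N+O(n^{-c})\big].$$
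This holds in particular at $\theta_0$.

The two laws of $Z$ have affinity at least $n^{-A}$. By (6), one of their $N$ relative eigenvalues is $1+O(\sqrt{\log n/N})$. Evaluating both covariance forms on a corresponding unit eigenvector gives
$$V\big[(j\zeta_i)^{2\nu}F(\nu)+O(n^{-c})\big]=V_0\big[(j\zeta_{0,i})^{2\nu_0}F(\nu_0)+O(n^{-c})\big]$$
for every $i$ and $j$.

Choosing $i$ with $\zeta_i=1$ shows that $V\asymp V_0$. Hence, for all $i$ and $j$, the two main terms have ratio $1+O(n^{-c})$. Dividing the case $j=2$ by the case $j=1$ gives $\nu-\nu_0=O(n^{-c})$. Finally, $V\zeta_i^{2\nu}=g_i\delta^{2\nu}/\Gamma(\nu)$, so $g_i/g_{0,i}=1+O(n^{-c}\log n)$. ∎

### 3.3 From the spectrum to prediction

For $x\in D_n$, let $e_\theta$ be the normalized kriging error filter:
$$e_\theta(Y)=\frac{Y(x)-\hat y_\theta(x)}{\sqrt{v_\theta(x)}}.$$
It is the unique filter on $X_n\cup\{x\}$ that has $\theta$-norm one, is $\theta$-orthogonal to all filters on $X_n$, and has a positive coefficient at $x$.

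The low frequencies of $f_\theta$ may be badly wrong on $\Theta_n$. The next lemma shows that $e_0$ is nearly insensitive to them, uniformly up to the boundary of $D$. It is a superconvergence estimate in the sense of [20].

**Lemma 10.** *There is $t\in(0,s_0)$ such that $|e_0(u)|\le Cn^{-\gamma t}\|u\|_{H^{s_0+t}(D)}$ for all $u\in H^{s_0+t}(D)$.*

*Proof.* We use three published facts.

* The Sobolev spaces $H^a(D)$, $a\ge0$, form a complex interpolation scale [24], and hence so do their duals.
* If an operator is bounded between the endpoints of two complex interpolation scales, the set of interior parameters at which it is invertible is open (Šneĭberg [22]).
* If $w\in H^{s_0}(D)$, with $s_0>d/2$, vanishes on a set of sufficiently small fill distance $h$, then $\|w\|_{L^2(D)}\le Ch^{s_0}\|w\|_{H^{s_0}(D)}$ [2].

Identify $H^a(D)'$ isometrically with a subspace of $H^{-a}(\mathbb R^d)$, through the adjoint of the restriction map. Define $\mathcal C\varphi=(k_0*\varphi)|_D$. Since $f_0\asymp(1+|\omega|^2)^{-s_0}$, the operator
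$$\mathcal C:H^{s_0-t}(D)'\to H^{s_0+t}(D)$$
is bounded for $|t|\le s_0$. At $t=0$ its quadratic form is $\int|\hat\varphi|^2f_0$, which is coercive, so it is invertible. It is therefore invertible for some $t\in(0,s_0)$. Write $u=\mathcal C\varphi$ with $\|\varphi\|_{H^{s_0-t}(D)'}\le C\|u\|_{H^{s_0+t}(D)}$.

The function $w=\mathcal Ce_0=\operatorname{Cov}_0(e_0(Y),Y(\cdot))$ vanishes on $X_n$ and has $\|w\|_{H^{s_0}(D)}\le C$. The third fact and interpolation give $\|w\|_{H^{s_0-t}(D)}\le Cn^{-\gamma t}$. By symmetry of $\mathcal C$, we have $e_0(u)=\varphi(w)$, and the lemma follows. ∎

**Proposition 11.** *There is $\kappa_2>0$ such that $\|e_\theta-e_0\|_0\le n^{-\kappa_2}$ for all $\theta\in\Theta_n$ and $x\in D_n$.*

*Proof.* Write $f_\theta(\omega)=\alpha(a+\sum_i\beta_i\omega_i^2)^{-s}$, where
$$\beta_i=g_i^{-1/\nu},\qquad a=\sigma^{-2/\nu}=\beta_i\mu_i^2,\qquad \alpha=\frac{\Gamma(s)}{\pi^{d/2}\Gamma(\nu)}\prod_i\beta_i^{1/2}.$$
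By Lemma 9, $(\alpha,\beta,s)$ is within $Cn^{-\kappa_1}$ of its true value. By Lemma 8, $0<a\le n^\eta$ for any fixed $\eta>0$ and large $n$. So, for any fixed $B$, the ratio $r=f_\theta/f_0$ satisfies
$$\begin{aligned}
r&\ge cn^{-\eta s_0} &&\text{for }|\omega|\le n^B,\\
r&\le C\max(1,|\omega|^{-q}) &&\text{for }|\omega|\le n^B,\\
|r-1|&\le C(n^{-\kappa_1}\log n+n^\eta|\omega|^{-2}) &&\text{for }n^{\eta/2}\le|\omega|\le n^B,\\
r&\le C|\omega|^{\nu_0/2} &&\text{for }|\omega|\ge1.
\end{aligned}\tag{10}$$

Consider the space of filters on $X_n\cup\{x\}$, with inner product $\langle\cdot,\cdot\rangle_0$. Define the positive operator $T$ on this space by $\langle T\varphi,\varphi'\rangle_0=\langle\varphi,\varphi'\rangle_\theta$. By (5) and the last line of (10), we can fix $B$ so large that
$$\int_{|\omega|>n^B}(1+r^2)|\hat\varphi|^2f_0\le n^{-2}\|\varphi\|_0^2\tag{11}$$
for all such filters. The first line of (10) then gives
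$$\|T^{-1}\|\le Cn^{\eta s_0}.\tag{12}$$

By Lemma 10, the moments of $e_0$ of degree less than $q$ are $O(n^{-\gamma t})$. Take the design points nearest to the grid $\{0,1/q,\dots,1\}^d$. They support a filter $e'$ with the same moments and with $|e'|_1\le Cn^{-\gamma t}$. Put $\tilde e=e_0-e'$.

The filter $\tilde e$ annihilates polynomials of degree less than $q$, and $|\tilde e(u)|\le Cn^{-\gamma t}\|u\|_{C^q(D)}$. Apply this to $u=e^{i\omega\cdot}$, first subtracting its Taylor polynomial of degree $q-1$ when $|\omega|\le1$. We get
$$|\hat{\tilde e}(\omega)|\le Cn^{-\gamma t}|\omega|^q\qquad\text{for all }\omega.\tag{13}$$

By the Cauchy–Schwarz inequality,
$$\|(T-I)\tilde e\|_0^2\le\int(r-1)^2|\hat{\tilde e}|^2f_0.$$
Put $\chi=\gamma t/(2q)$, and take $\eta\le\chi\le B$. Split the integral at $|\omega|=n^\chi$ and $|\omega|=n^B$. On the first part use (13) and the second line of (10). On the second part use the third line of (10), and on the last part use (11). This yields
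$$\|(T-I)\tilde e\|_0\le C\big(n^{-\gamma t/2}+n^{-\kappa_1}\log n+n^{-\chi}+n^{-1}\big).$$
The exponents here do not depend on $\eta$. Since
$$T^{-1}e_0-e_0=T^{-1}\big(e'+(I-T)\tilde e\big)-e',$$
choosing $\eta$ small in (12) gives $\|T^{-1}e_0-e_0\|_0\le n^{-c}$.

The filter $T^{-1}e_0$ is $\theta$-orthogonal to all filters on $X_n$. Its coefficient at $x$ is $\langle T^{-1}e_0,e_0\rangle_0/\sqrt{v_0(x)}$, which is positive. Its squared $\theta$-norm is $\langle T^{-1}e_0,e_0\rangle_0=1+O(n^{-c})$. Normalizing it gives $e_\theta$, and the proposition follows. ∎

### 3.4 Conclusion of the proof

Write
$$e_\theta=\sqrt{v_0/v_\theta}\;e_0+\Delta_{\theta,x},\qquad \Delta_{\theta,x}(Y)=\frac{\hat y_0(x)-\hat y_\theta(x)}{\sqrt{v_\theta(x)}}.$$
The filter $\Delta_{\theta,x}$ is supported on $X_n$, so it is orthogonal to $e_0$ under $\theta_0$. By Proposition 11, on $\Theta_n\times D_n$,
$$\big|\sqrt{v_0/v_\theta}-1\big|\le n^{-\kappa_2},\qquad \|\Delta_{\theta,x}\|_0\le n^{-\kappa_2}.\tag{14}$$
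Because $\theta$ is chosen from the data, we need a bound on $\Delta_{\theta,x}(Y)$ that holds for all $(\theta,x)$ simultaneously.

By (7) and Lemma 9, $\Theta_n$ lies in a ball of radius $C\log n$ about the origin. Let $K(\theta,x)$ be the covariance matrix of $(y,Y(x))$ under $\theta$. By (5), (7) and (12), its eigenvalues lie in $[n^{-C},n^C]$ on $\Theta_n\times D_n$. By (4),
$$\|K(\theta,x)-K(\theta',x')\|\le n^C(|\theta-\theta'|+|x-x'|^b).$$
The coefficient vector of $e_\theta$ is the last column of $K^{-1}$ divided by the square root of its last entry, and that entry is $1/v_\theta$. So the coefficients of $\Delta_{\theta,x}$ satisfy a Hölder bound of the same form.

Consequently there is a deterministic set of at most $n^C$ pairs in $\Theta_n\times D_n$ whose filters approximate every $\Delta_{\theta,x}$ to within $n^{-2}$ in $|\cdot|_1$. Apply (14), the Gaussian tail bound and a union bound. With probability at least $1-n^{-2}$, we have $\max_j|y_j|\le n$, and $|\Delta_{\theta,x}(Y)|\le n^{-\kappa_2}\log n$ for all pairs in this set. On that event,
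$$\sup_{\theta\in\Theta_n,\ x\in D_n}\frac{|\hat y_\theta(x)-\hat y_0(x)|}{\sqrt{v_\theta(x)}}\le n^{-\kappa_2}\log n+n^{-1}.$$
Together with (14), this gives $\|Q_\theta^x-Q_0^x\|_{TV}\le n^{-c}$ throughout $\Theta_n\times D_n$.

Intersect this event with the event of Proposition 7. There $\hat\theta\in\Theta_n$, so part (b) follows from the bounds just proved and Lemma 9. By convexity of total variation,
$$\|Q_\Pi^x-Q_0^x\|_{TV}\le n^{-c}+\Pi(\Theta\setminus\Theta_n\mid y)\le n^{-c}+n^{-1},$$
which proves part (a). ∎
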